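\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[british]{babel}
\usepackage{tikz-cd}
\usepackage{mathrsfs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathscr{A}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\codimAe}{\operatorname{codim}_{\A_e}}
\newcommand{\coker}{\operatorname{coker}}

\title[The Mond conjecture on two-dimensional ICIS]{An elementary proof of the Mond conjecture for mappings on two-dimensional ICIS}
\author{Claude}
\date{Autonomous unpublished manuscript}

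\begin{document}

\begin{abstract}
Let $f:(X,S)\to(\C^3,0)$ be an $\A$-finite mapping on an \textsc{icis} of dimension $2$. Fern\'andez-Hern\'andez and Nu\~no-Ballesteros proved that $\mu_I(X,f)\geq\codimAe(X,f)$, and that equality holds when the image is weighted homogeneous. We give a short proof of this theorem which needs no Jacobian module and no Cohen--Macaulay criterion. Its main step is a cross product formula that extends to a stabilisation every vector field annihilating the equation of the image.
\end{abstract}

\maketitle

\section{Introduction}

An isolated hypersurface singularity has a Milnor number $\mu$, which counts its vanishing cycles, and a Tjurina number $\tau$, which is the dimension of its miniversal base. If $g$ is an equation and $J(g)$ is its Jacobian ideal, then $\mu-\tau$ is the colength of the ideal $(J(g):g)$. Thus $\mu\geq\tau$, and Euler's identity gives equality for weighted homogeneous germs. This paper is about the same formula for certain surfaces with non-isolated singularities.

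For the image of an $\A$-finite germ $f:(\C^n,S)\to(\C^{n+1},0)$, D.~Mond \cite{Mond} replaced $\tau$ by the $\A_e$-codimension, and $\mu$ by the \emph{image Milnor number} $\mu_I$, the middle Betti number of the image of a stable perturbation. By the work of D.~Mond and J.~Montaldi \cite{MM} (see also \cite{GN}), both invariants still make sense when the source is an isolated complete intersection singularity (\textsc{icis}), which is then deformed along with the mapping.

\begin{conjecture}[Generalised Mond conjecture]
Suppose that $(X,S)$ is an $n$-dimensional \textsc{icis} and that $(n,n+1)$ are nice dimensions. Then every $\A$-finite germ $f:(X,S)\to(\C^{n+1},0)$ satisfies $\mu_I(X,f)\geq\codimAe(X,f)$, and the two numbers agree in the weighted homogeneous case.
\end{conjecture}

For a smooth source, the case $n=2$ is due to T.~de Jong and D.~van Straten \cite{JS} and to Mond \cite{Mond}, and the case $n=1$ to Mond \cite{wires}. A recent preprint of R.~Rim\'anyi \cite{Rimanyi} treats monogerms of corank one with $n=3$. For a singular source, plane curves were studied in \cite{AN}, and surfaces were settled by A.~Fern\'andez-Hern\'andez and J.~J.~Nu\~no-Ballesteros \cite{FN}. Our purpose is to give a simpler proof of their theorem, including the exact formula that results from \cite[Sections 5--7]{FN}.

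\begin{theorem}[\cite{FN}]\label{main}
Let $(X,S)$ be an \textsc{icis} of dimension $2$, let $f:(X,S)\to(\C^3,0)$ be $\A$-finite, and let $g$ be a reduced equation of its image $(Y,0)$. Then
\[
\mu_I(X,f)=\codimAe(X,f)+\dim_\C\frac{\O_3}{(J(g):g)}.
\]
In particular $\mu_I(X,f)\geq\codimAe(X,f)$, and equality holds if $(Y,0)$ is weighted homogeneous.
\end{theorem}

The proof in \cite{FN} extends to \textsc{icis} the Jacobian module of J.~Fern\'andez de Bobadilla, J.~J.~Nu\~no-Ballesteros and G.~Pe\~nafort-Sanchis \cite{BNP}. It uses the theorems of Piene and of Mond and Pellikaan on the conductor, a specialisation theorem for the module, the Damon type formula of \cite{MM} for the codimension, Samuel multiplicities and, at the decisive point, Pellikaan's theorem on perfect modules. We use none of these. Our inputs are classical function theory and the foundations recalled in Section~\ref{sec:icis}, on which \cite{FN} also relies.

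Let $G(y,t)$ define the image of a stabilisation, and let $\nabla$ be the gradient in $y$. In Section~\ref{sec:ext} we write any vector field $\xi$ with $\xi(g)=0$ as
\[
\xi=\frac{\nabla g\times w}{g},\qquad\text{where $w=\rho\,\nabla g$ along $Y$ and $\rho\in\O_{X,S}$.}
\]
The function $\rho$ extends to the deformed source, and the same formula then extends $\xi$ to a vector field annihilating $G$. In Section~\ref{sec:codim} the snake lemma shows that the codimension counts the vector fields tangent to $Y$ modulo those that extend. Section~\ref{sec:proof} puts the two facts together.

Several ideas are borrowed. The function $\rho$ is a logarithmic residue in the sense of K.~Saito, and the relation between residues and functions on the normalisation comes from \cite[\S2]{Saito}; see also \cite{GS}. Counting deformation parameters by the vector fields that fail to extend is the method of J.~Wahl \cite{Wahl} and of G.-M.~Greuel and E.~Looijenga \cite{GL} for smoothing components; compare \cite{JS} for disentanglements. The extension property amounts to flatness of the relative Jacobian algebra, whose role in the conjecture is explained in \cite{BNP}. What we contribute is the direct construction of the extension and the short route from it to Theorem~\ref{main}. Everything needed from the works cited in this paragraph is proved below.

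\section{Mappings on \textsc{icis} and their stabilisations}\label{sec:icis}

We recall the foundations of the theory in dimension $2$, for which we refer to \cite{MM}, \cite[Section 2]{GN} and the book \cite{MN}. Write $\O_m$ for the ring of holomorphic germs on $(\C^m,0)$. Let $(X,S)$ be the \textsc{icis} defined by $h:(\C^{2+k},S)\to(\C^k,0)$, where $S$ is a finite set. We use the same letter for a germ $f:(X,S)\to(\C^3,0)$ and for an extension of it to $(\C^{2+k},S)$.

The kernel of $dh:\O_{X,S}^{2+k}\to\O_{X,S}^k$ is the module $\theta_{X,S}$ of vector fields on $X$. The dimension of its cokernel is the sum of the Tjurina numbers of $X$ at the points of $S$.

\begin{definition}\label{def:codim}
The \emph{$\A_e$-codimension} of the pair $(X,f)$ is
\[
\codimAe(X,f)=\dim_\C\frac{\O_{X,S}^3}{df(\theta_{X,S})+\{\xi\circ f:\xi\in\O_3^3\}}+\dim_\C\coker dh.
\]
The pair is \emph{$\A$-finite} if this number is finite, and \emph{stable} if it is zero.
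\end{definition}

A stable pair has a smooth source, and all its unfoldings are trivial. It is an immersion of one sheet, a transverse crossing of two or three sheets, or a cross-cap. Triple points and cross-caps occur at isolated points.

From now on $(X,f)$ is $\A$-finite. Then $f$ is finite and is stable over a punctured neighbourhood of the origin. Since $(2,3)$ are nice dimensions, there is a \emph{stabilisation}
\[
F:\X=\{(x,t):h_t(x)=0\}\longrightarrow\C^3\times\C,\qquad F(x,t)=(f_t(x),t),
\]
with $h_0=h$ and $f_0=f$. We put $X_t=h_t^{-1}(0)$ and regard $X=X_0$ as a subspace of $\X$. For a small representative, $F$ is finite, $F^{-1}(0)=S$, and the multigerm of $(X_s,f_s)$ over $p$ is stable for every $(p,s)\neq(0,0)$ in the image $\Y$ of $F$.

Let $G(y,t)\in\O_4$ be a reduced equation of $\Y$, and put $g_t=G(\cdot,t)$ and $Y_t=f_t(X_t)$. The following theorem of D.~Siersma defines $\mu_I$ and computes it. Here $B_\epsilon\subset\C^3$ is the ball of radius $\epsilon$ about the origin.

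\begin{theorem}[\cite{Siersma}; see \cite{Mond,GN}]\label{siersma}
For $0<|s|\ll\epsilon\ll1$, the space $Y_s\cap B_\epsilon$ is homotopy equivalent to a wedge of $2$-spheres. Their number $\mu_I(X,f)$ depends only on $(X,f)$, and
\[
\mu_I(X,f)=\sum_{p\in B_\epsilon\setminus Y_s}\dim_\C\frac{\O_{\C^3,p}}{J(g_s)}.
\]
\end{theorem}

We also need two classical facts of function theory.
\begin{itemize}
\item A complete intersection of dimension at least $2$ with isolated singularities is normal. On a normal space, holomorphic functions extend across analytic subsets of codimension at least $2$ (see \cite{GR}).
\item If $U\subset\C^3$ is an open ball about the origin, the additive Cousin problem is solvable on $U\setminus\{0\}$, that is, $H^1(U\setminus\{0\},\O)=0$ (see \cite{Scheja}).
\end{itemize}

Vector fields on the target never have a $\partial/\partial t$ component in this paper, so they are elements of $\O_3^3$ or $\O_4^3$. We write $\nabla$ for the gradient in $y=(y_1,y_2,y_3)$, and $J_y(G)$ for the ideal generated by the components of $\nabla G$. A bar denotes restriction to $t=0$, and $g=\overline G$. Lastly,
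\[
A=\begin{pmatrix}df_t\\ dh_t\end{pmatrix}
\]
is the $(3+k)\times(2+k)$ Jacobian matrix of $(f_t,h_t)$ with respect to $x$. The list of stable germs has the following consequences.

\begin{proposition}\label{basic}
For small representatives:
\begin{enumerate}
\item $X$ and $\X$ are normal, $F$ is the normalisation of $\Y$, and $g$ is reduced;
\item both on $X$ and on $\X$, the matrix $A$ has rank $2+k$ outside an analytic subset of codimension at least $2$;
\item $G\in J_y(G)$ at every point of $\Y\setminus\{0\}$;
\item $g\in J(g)$ at every point other than the origin, and also at the origin if $(Y,0)$ is weighted homogeneous.
\end{enumerate}
\end{proposition}

\begin{proof}
Over a point of $\Y\setminus\{0\}$ the unfolding $F$ is trivial. So there are local coordinates $(z_1,z_2,z_3,t)$, with $z=0$ at the point, in which $G=uP$, where $u$ is a unit and $P$ is one of
\[
z_1,\qquad z_1z_2,\qquad z_1z_2z_3,\qquad z_3^2-z_1^2z_2.
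\]
The first case is generic on $\Y$ and on $Y$, so $F$ is generically one-to-one and $g$ is reduced. Since $X$ and $\X$ are complete intersections which are smooth outside $S$, we obtain (1).

On $X\setminus S$ the rank of $A$ drops only at cross-caps. The set where it drops therefore has dimension at most $0$ in $X$, and so at most $1$ in $\X$. This is (2).

Each $P$ has an Euler field $E$, vanishing at $z=0$, with $E(P)=P$. Then $E(G)=(1+E(u)/u)\,G$ is a unit times $G$, which proves (3). Setting $t=0$ gives (4) on $Y\setminus\{0\}$, and the same computation applies to $g$ at the origin when $(Y,0)$ is weighted homogeneous. Near the origin $g$ has no critical points outside $Y$, so (4) holds there too.
\end{proof}

After multiplying $G$ by a unit, we may take $g$ to be any given reduced equation of $Y$.

\section{Extension of the vector fields that annihilate $g$}\label{sec:ext}

We begin with the classical fact that the partial derivatives of a reduced equation are universal denominators. Its usual proof is Lagrange interpolation.

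\begin{proposition}\label{lagrange}
For every $\rho\in\O_{\X,S}$ there is $W\in\O_4^3$ such that $W\circ F=\rho\cdot(\nabla G\circ F)$.
\end{proposition}

\begin{proof}
After a linear change of $y$, no coordinate axis lies in $Y$. Fix $i$ and write $G=uP$, with $u$ a unit and $P$ a Weierstrass polynomial in $y_i$. Off its discriminant, $P$ has simple roots $r_1,\dots,r_m$. They give smooth points of $\Y$, each with a single preimage $x_\nu\in\X$, and locally $r_\nu$ and $x_\nu$ are holomorphic in the other three variables. Put
\[
W_i=u\sum_{\nu=1}^m\rho(x_\nu)\prod_{\kappa\neq\nu}(y_i-r_\kappa).
\]
The sum is a polynomial in $y_i$ whose coefficients are single-valued, holomorphic and bounded off the discriminant. Hence $W_i\in\O_4$, by Riemann's extension theorem. At $y_i=r_\nu$ its value is $\rho(x_\nu)\,\partial G/\partial y_i$. So the required identity holds on a dense subset of $\X$, and therefore everywhere.
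\end{proof}

The next theorem is the heart of the proof. The products $\cdot$ and $\times$ on $\C^3$ are the usual bilinear ones, so that $a\times(b\times c)=(a\cdot c)\,b-(a\cdot b)\,c$.

\begin{theorem}\label{extension}
If $\xi\in\O_3^3$ satisfies $\xi(g)=0$, then there is $\Xi\in\O_4^3$ with $\Xi(G)=0$ and $\overline\Xi=\xi$.
\end{theorem}

\begin{proof}
\emph{Step 1. There is $w\in\O_3^3$ such that}
\begin{equation}\label{cross}
\nabla g\times w=g\,\xi.
\end{equation}
Let $U$ be a small open ball about the origin. By Proposition~\ref{basic}(4), $U\setminus\{0\}$ is covered by open sets $U_i$ carrying vector fields $E_i$ with $E_i(g)=g$. Then $w_i=\xi\times E_i$ solves \eqref{cross} on $U_i$, because
\[
\nabla g\times(\xi\times E_i)=E_i(g)\,\xi-\xi(g)\,E_i=g\,\xi.
\]
On $U_i\cap U_j$ it follows that $w_i-w_j=c_{ij}\nabla g$, with $c_{ij}$ unique and holomorphic where $\nabla g\neq0$. As $g$ is reduced, the zeros of $\nabla g$ have codimension at least $2$, so $c_{ij}$ is holomorphic on all of $U_i\cap U_j$. Solving the Cousin problem for this cocycle gives $c_{ij}=c_i-c_j$. The local solutions $w_i-c_i\nabla g$ then glue to a solution on $U\setminus\{0\}$, which extends to $U$.

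\smallskip
\emph{Step 2. There is $\rho\in\O_{X,S}$ such that $w\circ f=\rho\cdot(\nabla g\circ f)$.}

By \eqref{cross}, at the smooth points of $Y$ the $1$-form $\alpha=w\cdot dy$ is a multiple of $dg$. The factor defines a holomorphic function $\rho$ on the preimage of these points in $X$. At a transverse double point, choose coordinates with $g=z_1z_2$ and write $\alpha=a_1dz_1+a_2dz_2+a_3dz_3$. On the sheet $z_2=0$ we have $dg=z_1dz_2$, so $a_1$ vanishes there and $z_2$ divides $a_1$. On the sheet $z_1=0$ we have $dg=z_2dz_1$, so $\rho=a_1/z_2$ is holomorphic on this sheet. By symmetry it is holomorphic on the other sheet too.

The remaining points of $X\setminus S$ are isolated. Since $X$ is a normal surface, $\rho$ extends across them, and then across $S$.

\smallskip
\emph{Step 3. Construction of $\Xi$.}

Extend $\rho$ to any $\tilde\rho\in\O_{\X,S}$. Proposition~\ref{lagrange} gives $W\in\O_4^3$ with $W\circ F=\tilde\rho\cdot(\nabla G\circ F)$. By Step 2, $\overline W-w$ vanishes on $Y$, so it equals $gv$ for some $v\in\O_3^3$. Replacing $W$ by $W-Gv$, we may assume that $\overline W=w$. At every point of $\Y$ the vector $W$ is a multiple of $\nabla G$, so $\nabla G\times W$ vanishes on $\Y$. Therefore
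\[
\Xi=\frac{\nabla G\times W}{G}
\]
is holomorphic. It satisfies $\Xi(G)=\Xi\cdot\nabla G=0$, and $\overline\Xi=\xi$ by \eqref{cross}.
\end{proof}

\begin{remark}
In the language of \cite{Saito}, $\alpha/g$ is a logarithmic form with residue $\rho$. The argument really extends $2$-forms $\beta$ with $dg\wedge\beta=0$, and these correspond to vector fields only in $\C^3$. This is why it is confined to $n=2$.
\end{remark}

\section{Relation between tangent vector fields and the codimension}\label{sec:codim}

Consider the modules of vector fields tangent to $Y$ and to $\Y$,
\[
D_0=\{\xi\in\O_3^3:\xi(g)\in(g)\},\qquad D=\{\Xi\in\O_4^3:\Xi(G)\in(G)\}.
\]
Clearly $\overline D\subset D_0$. To compare the quotient with the codimension, put
\[
N=\O_{\X,S}^{3+k}\big/A\,\O_{\X,S}^{2+k},\qquad N_0=N/tN=\O_{X,S}^{3+k}\big/\overline A\,\O_{X,S}^{2+k}.
\]
Let $\omega:\O_4^3\to N$ send $\Xi$ to the class of $(\Xi\circ F,0)$, and let $\omega_0:\O_3^3\to N_0$ be its reduction modulo $t$. We first check the familiar fact that a vector field lifts to the source exactly when it is tangent to the image.

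\begin{proposition}\label{lift}
We have $\ker\omega=D$ and $\ker\omega_0=D_0$.
\end{proposition}

\begin{proof}
Put $b=(\Xi\circ F,0)$. If $b=Av$, then $v$ is tangent to $\X$ and $\Xi(G)\circ F=v(G\circ F)=0$. Hence $\Xi\in D$.

Conversely, let $\Xi\in D$. At a generic point of $\X$, the differential $df_t$ maps the tangent plane of $X_t$ onto that of $Y_t$, so $b$ lies in the span of the columns of $A$. Thus $\det(A\,|\,b)=0$ on all of $\X$. Where $A$ has rank $2+k$, Cramer's rule now gives a unique holomorphic $v$ with $Av=b$. By Proposition~\ref{basic}(1) and (2), $v$ extends to $\X$, and so $\omega(\Xi)=0$. The same argument on $X$ gives the second equality.
\end{proof}

\begin{theorem}\label{codim}
We have $\codimAe(X,f)=\dim_\C D_0/\overline D$.
\end{theorem}

\begin{proof}
Let $T=\coker\omega$, so that $T/tT=\coker\omega_0$. Projection to the last $k$ components maps $T/tT$ onto $\coker dh$. Its kernel consists of the classes of vectors $(a,0)$, and such a class vanishes exactly when $a=df(v)+\xi\circ f$ with $dh(v)=0$. By Definition~\ref{def:codim},
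\begin{equation}\label{T}
\dim_\C T/tT=\codimAe(X,f).
\end{equation}
Since $F$ is finite, $T$ is the stalk at the origin of a coherent sheaf supported in $\Y$. At any other point $(p,s)\in\Y$ the multigerm of $(X_s,f_s)$ is stable, so the same computation shows that the stalk vanishes modulo $t-s$. By Nakayama's lemma that stalk is zero. Hence $\dim_\C T<\infty$.

Next, $t$ is not a zero divisor on $N$. Indeed, if $tb=Av$ then $\overline A\,\overline v=0$, so $\overline v=0$ by Proposition~\ref{basic}(2). Thus $v=tv'$ and $b=Av'$. The diagram
\[
\begin{tikzcd}
0\arrow[r]&\O_4^3\arrow[r,"t"]\arrow[d,"\omega"]&\O_4^3\arrow[r]\arrow[d,"\omega"]&\O_3^3\arrow[r]\arrow[d,"\omega_0"]&0\\
0\arrow[r]&N\arrow[r,"t"]&N\arrow[r]&N_0\arrow[r]&0
\end{tikzcd}
\]
therefore has exact rows. The snake lemma and Proposition~\ref{lift} give an exact sequence
\[
0\longrightarrow D_0/\overline D\longrightarrow T\overset{t}{\longrightarrow}T\longrightarrow T/tT\longrightarrow0.
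\]
As $T$ is finite-dimensional, the two outer terms have the same dimension, and \eqref{T} concludes the proof.
\end{proof}

\section{Proof of the generalised Mond conjecture for surfaces}\label{sec:proof}

Consider the ideals
\[
I_0=(J(g):g)\subset\O_3,\qquad I=(J_y(G):G)\subset\O_4.
\]
They are the images of $D_0$ and $D$ under $\xi\mapsto\xi(g)/g$ and $\Xi\mapsto\Xi(G)/G$. Theorem~\ref{extension} has two consequences for them.

\begin{proposition}\label{ideals}
There is an isomorphism $D_0/\overline D\cong I_0/\overline I$, and $t$ is not a zero divisor on $\O_4/I$.
\end{proposition}

\begin{proof}
The surjection $D_0\to I_0$ maps $\overline D$ onto $\overline I$, and its kernel lies in $\overline D$ by Theorem~\ref{extension}. This proves the first claim.

Suppose that $ta\in I$, say $\Xi(G)=taG$. Then $\overline\Xi(g)=0$, so Theorem~\ref{extension} gives a vector field $\Xi'$ which annihilates $G$ and agrees with $\Xi$ at $t=0$. Writing $\Xi-\Xi'=t\,\Xi''$, we get $\Xi''(G)=aG$. Hence $a\in I$.
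\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem~\ref{codim} and Proposition~\ref{ideals},
\begin{equation}\label{count}
\dim_\C\O_3/\overline I=\codimAe(X,f)+\dim_\C\O_3/I_0,
\end{equation}
and the last term is finite by Proposition~\ref{basic}(4). So $\O_4/I$ is a finite $\C\{t\}$-module, by the preparation theorem. It has no $t$-torsion, and hence it is free. The number \eqref{count}, which is the length of its fibre over $t=0$, is therefore also the total length of its fibre over a small $s\neq0$.

We compute the latter. At a point $(p,s)\in\Y$, the ideal $(J_y(G):G)$ is the unit ideal, by Proposition~\ref{basic}(3). At a point $(p,s)\notin\Y$ it equals $J_y(G)$, because $G$ is a unit there. Consequently
\[
\dim_\C\O_3/\overline I=\sum_{p\in B_\epsilon\setminus Y_s}\dim_\C\frac{\O_{\C^3,p}}{J(g_s)}=\mu_I(X,f)
\]
by Theorem~\ref{siersma}, and \eqref{count} is the required formula. If $(Y,0)$ is weighted homogeneous, then $I_0=\O_3$ by Proposition~\ref{basic}(4), and so $\mu_I(X,f)=\codimAe(X,f)$.
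\end{proof}

We end with a case in which the objects of the proof can be found by hand.

\begin{example}
Let $X$ be the cone $x_3^2=x_1^2+x_2^2$ and let $f(x)=(x_1,x_2,x_1x_3)$. The same formula on the smoothing $x_3^2=x_1^2+x_2^2-t$ defines a stabilisation, with a line of double points and two cross-caps for $t\neq0$. With $q=y_1^2+y_2^2-t$, we have
\[
G=y_3^2-y_1^2q,\qquad\nabla G=2\big(-y_1(q+y_1^2),\,-y_1^2y_2,\,y_3\big).
\]
For $\tilde\rho=x_3=y_3/y_1$, Step 3 of Theorem~\ref{extension} produces
\[
W=2\big(-y_3(q+y_1^2),\,-y_1y_2y_3,\,y_1q\big),\qquad\Xi=4\big(y_1y_2,\,-(q+y_1^2),\,0\big),
\]
and indeed $\Xi(G)=0$. Since $G\equiv y_1^4$ modulo $J_y(G)$, one finds $I=(2y_1^2-t,y_2,y_3)$. As $g$ is weighted homogeneous, it follows that $\mu_I(X,f)=\codimAe(X,f)=2$. A basis of $D_0/\overline D$ is given by $E$ and $y_1E$, where $E$ is the Euler field of $g$.
\end{example}

\end{document}
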